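\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath}

\title{Prequantization and source fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hol}{\operatorname{hol}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine which periods decide whether a closed multiplicative $k$-form on an arbitrary Lie groupoid is prequantizable. If the reduced homology of the source fibers vanishes below degree $n$, then the periods in the source fibers suffice for $k\le n$, those on the manifold of arrows suffice for $k\le 2n$, and in general the first $\lfloor (k+1)/(n+1)\rfloor$ levels of the nerve suffice. These bounds are optimal for all $k$ and $n$: every chain of countable period groups that they allow does occur, for $k=2$ even on a symplectic groupoid. The criterion also holds over a background gerbe, and it requires neither properness nor the Hausdorff property.
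\end{abstract}

\maketitle

\tableofcontents

\section{Introduction: integrality and connectivity}

Let $G$ be a Lie groupoid over $M$, with source $s$ and target $t$, and let $\omega$ be a closed multiplicative 2-form on $G$. A prequantization of $(G,\omega)$ is a central extension $\pi:\tilde G\to G$ by $S^1=\R/\Z$, together with a multiplicative connection form $\theta$ such that $d\theta=\pi^*\omega$. Two existence criteria are known in terms of ordinary periods of $\omega$. The first is due to Crainic \cite[Theorem 5.1]{Cr}, and the second to Behrend and Xu \cite{BX1,BX2}, who extended work of Weinstein and Xu \cite{WX}.

\begin{theorem}\label{th-crainic}
If the $s$-fibers are connected and simply connected, then $(G,\omega)$ is prequantizable if and only if $\omega$ has integer periods on all 2-spheres contained in $s$-fibers. The prequantization is then unique.
\end{theorem}

\begin{theorem}\label{th-bx}
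If the $s$-fibers are connected, then $(G,\omega)$ is prequantizable if and only if $\omega$ is an integral form on the manifold $G$.\footnote{Behrend and Xu start from a circle bundle with curvature $\omega$ and trivial holonomy over the units. The last condition can be arranged by tensoring with a flat bundle pulled back from $M$.}
\end{theorem}

Thus one degree less of connectivity forces us to test more cycles. We find the exact form of this trade-off, for all Lie groupoids and for forms of all degrees.

\subsection{From connectivity to periods}\label{ss-periods}
Let $G_p$ be the manifold of strings of $p$ composable arrows, with $G_0=M$. Write $\delta=\sum(-1)^id_i$ for the alternating sum of the face maps, acting on chains or on forms. For a form $\phi$ on $M$ we have $\delta\phi=s^*\phi-t^*\phi$, and a form $\omega$ on $G$ is multiplicative when $\delta\omega=0$. A \emph{relative $m$-cycle} is a sequence $z=(z_1,\dots,z_m)$, where $z_p$ is a smooth singular $(m-p)$-chain in $G_p$, such that
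\[ \delta z_{p+1}+(-1)^p\,\partial z_p=0\qquad (1\le p<m). \]
For $p\ge1$, we say that $z$ has \emph{level} $\le p$ if $z_j=0$ for all $j>p$. It has level $0$ if $z=z_1$ is a sum of cycles, each contained in an $s$-fiber. For a closed multiplicative $k$-form $\omega$, $k\ge 1$, put
\[ \Pi_p(\omega)=\Big\{\int_{z_1}\omega\ :\ z \text{ is a relative $(k+1)$-cycle of level}\le p\Big\}. \]
This gives a chain of subgroups of $\R$,
\[ \Pi_0(\omega)\subset\Pi_1(\omega)\subset\dots\subset\Pi_{k+1}(\omega)=:\Pi(\omega). \]
The group $\Pi_0$ is generated by the periods in the $s$-fibers, and $\Pi_1$ consists of the periods of $\omega$ on $G$.

In degree $k$, a prequantization is a multiplicative $(k-2)$-gerbe with connection and curvature $\omega$ (Definition \ref{def-preq}); for $k=2$ this is the notion above. Set
\[
\ell(k,n)=\begin{cases} 0 & \text{if } k\le n,\\[2pt] \left\lfloor \dfrac{k+1}{n+1}\right\rfloor & \text{if } k>n.\end{cases}
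\]

\begin{theorem}\label{th-intro}
Let $\omega$ be a closed multiplicative $k$-form on a Lie groupoid $G$. Let $n\ge0$ be such that $\tilde H_q(s^{-1}(x);\Z)=0$ for all $x\in M$ and $q<n$ (no condition if $n=0$), and let $\ell=\ell(k,n)$. Then $\Pi(\omega)=\Pi_\ell(\omega)$, and $(G,\omega)$ is prequantizable if and only if $\Pi_\ell(\omega)\subset\Z$. In particular:
\begin{enumerate}
\item[(i)] If $k\le n$, a prequantization exists if and only if $\omega$ has integer periods in each $s$-fiber, and it is unique. If $k<n$, then $\Pi(\omega)=0$.
\item[(ii)] If $k\le 2n$, a prequantization exists if and only if $\omega$ has integer periods on $G$.
\end{enumerate}
\end{theorem}

Theorems \ref{th-crainic} and \ref{th-bx} are the cases $(k,n)=(2,2)$ and $(2,1)$. In Theorem \ref{main} we prove the criterion more generally when $d\omega=\delta\phi$, where $\phi$ is the curvature of a gerbe on $M$. For $k=2$ this covers the twisted presymplectic groupoids of \cite{BCWZ}.

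\subsection{The converse}
The period groups of a second countable groupoid are countable. Apart from this, Theorem \ref{th-intro} contains every restriction on them.

\begin{theorem}\label{th-converse}
Let $k\ge1$, $0\le n\le k$ and $\ell=\ell(k,n)$. Let $\Lambda_0\subset\dots\subset\Lambda_\ell$ be any countable subgroups of $\R$. There is a Hausdorff, second countable Lie groupoid $G$ with $(n-1)$-connected $s$-fibers, and a closed multiplicative $k$-form $\omega$ on it, such that
\[ \Pi_p(\omega)=\Lambda_p\qquad(0\le p\le \ell). \]
One can take $G$ to be proper or, if $k=2$, one can take $\omega$ to be symplectic.
\end{theorem}

Hence $\ell(k,n)$ can never be lowered. For example, on $s$-simply connected groupoids integrality implies prequantizability in degrees $k\le4$, and in no higher degree. For $k=2$ and $n=0$, the three conditions $\Pi_1\subset\Z$, $\Pi_2\subset\Z$, $\Pi_3\subset\Z$ say in turn that a circle bundle with curvature $\omega$ exists, that some such bundle has a product preserving the connection, and that some such product is associative (Proposition \ref{prop-obstruction}). Each step can be the first to fail. In particular, there are symplectic groupoids with exact symplectic form which are not prequantizable.

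\subsection{Outline of the paper}
Section \ref{sec-cochains} defines prequantizations in all degrees and identifies the obstruction to their existence. Section \ref{sec-homology} contains the main technical step, which converts homological information on the fibers of a submersion into information on its total space (Theorem \ref{th-submersion}), and applies it to the nerve. Section \ref{sec-models} constructs the examples and proves Theorem \ref{th-converse}. Section \ref{sec-main} states and proves the general criterion.

\subsection{Comparing with the existing literature}
The idea of expressing prequantizability as integrality on the whole nerve is not new. In degree two it is due to Behrend and Xu \cite{BX1,BX2} and to Laurent-Gengoux and Xu \cite{LX}, the latter stating the existence criterion for proper groupoids with exact background. Krepski \cite{Kr} treats backgrounds which are not exact. Section \ref{sec-cochains} is this Weil--Kostant argument, arranged so as to apply in every degree and to every groupoid. Multiplicative gerbes with connection on Lie groups are studied in \cite{Wal}.

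The range $k\le n$ is that of the Van Est theorems; see \cite{Cr1}, \cite{AC} for multiplicative forms, and \cite{La} for coefficients in $S^1$. Our contribution is the reduction to level $\ell(k,n)$ in all degrees, together with its converse. Beyond the Van Est range, the only such reduction we know of for general Lie groupoids is Theorem \ref{th-bx}. A theory over a 3-form background was called for in \cite{Cr}, and Corollary \ref{cor-twisted} is the version of Theorem \ref{th-crainic} in that setting. We do not use path spaces, and we add nothing to the description in \cite{Cr} of the prequantization as a quotient of a monodromy groupoid.

The topological ideas have classical models. For a group, the filtration by levels is the bar filtration, and the estimate goes back to Whitehead's homology suspension theorem \cite{Wh} and Stasheff's $A_n$-maps \cite{St}. Our lower bound adapts the cup-length estimate for the genus of a fibration \cite{Sc}. The difficulty for groupoids is that $s$ need not be a fibration and $G$ need not be Hausdorff. Theorem \ref{th-submersion}, which handles this, is related to the results on submersions with highly connected fibers in \cite{Cr1,Me}.

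\medskip
{\bf Conventions:} Manifolds need not be connected, Hausdorff or second countable, except that the base and the $s$-fibers of a Lie groupoid are Hausdorff and second countable. Homology has integer coefficients. The unit map is $u:M\to G$. On $G_p$, the face $d_0$ drops $g_1$, the face $d_i$ multiplies $g_i$ and $g_{i+1}$ for $0<i<p$, and $d_p$ drops $g_p$; on $G_1$ we have $d_0=s$ and $d_1=t$. The degeneracies are denoted by $\sigma_i$.

\section{From central extensions to cochains}\label{sec-cochains}

\subsection{Passing to higher degrees}
On a manifold $X$, consider the complex of sheaves
\[ \mathcal E:\qquad \underline{S^1}\longrightarrow\Omega^1\longrightarrow\Omega^2\longrightarrow\cdots, \]
with the smooth $S^1$-valued functions in degree zero. Let $(R(X),d)$ be the total complex of global sections of the canonical flasque resolutions \cite{Go} of these sheaves. It serves as a \v Cech complex for which no cover has to be chosen. It is contravariant in $X$, and $\Omega^q(X)\subset R^q(X)$ for $q\geq 1$.

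An element $\xi\in R^k(X)$ for which $d\xi$ is a differential form is the same as a $k$-cocycle for the Deligne complex $\underline{S^1}\to\dots\to\Omega^k$, with curvature $d\xi$. For $k=1$ it describes a circle bundle with connection, and for $k=2$ a gerbe with connection and curving \cite{Br}. When $X=M$ we call $\xi$ a \emph{background}. On $\bigoplus_pR(G_p)$ we use the differential $D=\delta+(-1)^pd$, and we write $R_+$ for the subcomplex formed by the columns $p\ge1$.

\begin{definition}\label{def-preq}
Let $\xi\in R^k(M)$ be a background with curvature $\phi$, and let $\omega\in\Omega^k(G)$ be multiplicative with $d\omega=\delta\phi$. A prequantization of $(G,\omega)$ over $\xi$ is an element $a=(a_1,\dots,a_k)$ of $R_+^k$, $a_p\in R^{k-p}(G_p)$, such that $D(\xi+a)=\phi+\omega$. Two prequantizations are isomorphic if their difference lies in $D(R_+^{k-1})$. When no background is mentioned, $\xi=0$.
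\end{definition}

With $a_{k+1}=0$, the definition amounts to one equation on each $G_p$:
\begin{equation}\label{eq-preq}
\delta\xi-da_1=\omega,\qquad \delta a_{p-1}+(-1)^pda_p=0\quad(2\le p\le k+1).
\end{equation}

\subsection{The case of 2-forms}

\begin{lemma}\label{lem-two}
For $k=2$ and $\xi=0$, the isomorphism classes in Definition \ref{def-preq} correspond bijectively to the isomorphism classes of central extensions of $G$ by $S^1$ with a multiplicative connection form of curvature $\omega$.
\end{lemma}

\begin{proof}
Let $\alpha\in R^1(X)$ be such that $d\alpha$ is a 2-form. Consider the local sections $b$ of the sheaf $R^0$ for which $\alpha+db$ is a 1-form. By exactness of the flasque resolutions, such sections exist near every point, and two of them differ by a smooth $S^1$-valued function. They are therefore the local sections of a circle bundle $P_\alpha$, and $b^*\theta=\alpha+db$ defines a connection with curvature $d\alpha$.

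Every bundle with connection $(P,\theta)$ arises in this way. Indeed, the choice of a germ of a section at each point embeds the sheaf of sections of $P$ equivariantly into $R^0$, and $\alpha=b^*\theta-db$ is independent of the local section $b$. An isomorphism $P_\alpha\to P_{\alpha'}$ is the translation by a unique $c\in R^0(X)$, and those preserving the connections correspond exactly to the solutions of $\alpha=\alpha'+dc$. The construction commutes with pull-backs and sends sums to tensor products.

Now put $\alpha=-a_1$ and $\mu=a_2$. The equations (\ref{eq-preq}) become
\[ d\alpha=\omega,\qquad \delta\alpha=d\mu,\qquad \delta\mu=0. \]
The first gives a bundle $\tilde G=P_\alpha$ over $G$ with curvature $\omega$. The second gives a product $d_2^*\tilde G\otimes d_0^*\tilde G\to d_1^*\tilde G$ which preserves connections, that is, for which $\theta$ is multiplicative. The third says that the product is associative. It then makes $\tilde G$ a Lie groupoid: the unit at $x$ is the unique idempotent over $u(x)$, and the inverse of an element over $g$ is the unique element over $g^{-1}$ whose product with it is a unit. Finally, isomorphisms compatible with products and connections are the elements $c\in R^0(G)$ with $\alpha=\alpha'+dc$ and $\mu=\mu'+\delta c$, that is, with $a-a'=Dc$.
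\end{proof}

If $\xi$ is a 2-form on $M$, the same argument gives central extensions with curvature $\omega-\delta\xi$, as in \cite{LX}.

\subsection{From forms to chains}
Let $C(X)$ be the complex of smooth singular chains, and $S(X)=\Hom(C(X),S^1)$. Let $\mathcal S$ be the sheafification of $S$, and let $T(X)$ be obtained from $\mathcal S$ as $R(X)$ was from $\mathcal E$. Integration modulo $\Z$ (evaluation in degree zero) and sheafification give natural maps
\[ R(X)\stackrel{\iota}{\longrightarrow}T(X)\stackrel{j}{\longleftarrow}S(X). \]

\begin{lemma}\label{lem-local}
For any manifold $X$:
\begin{enumerate}
\item[(i)] Smooth and continuous singular chains have the same homology.
\item[(ii)] The maps $\iota$ and $j$ are quasi-isomorphisms.
\item[(iii)] Let $f:X\to\R$ be a submersion and $r\in\R$. The inclusions $\{f<r\}\subset\{f\le r\}$ and $\{f>r\}\subset\{f\ge r\}$ induce isomorphisms in homology, and the Mayer--Vietoris sequence holds for $X=\{f\le r\}\cup\{f\ge r\}$.
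\end{enumerate}
\end{lemma}

\begin{proof}
Both $\mathcal E$ and $\mathcal S$ resolve the constant sheaf $S^1$, which proves the claim on $\iota$. The other claims are classical for open subsets of Euclidean space: see \cite[Chapter 5]{War} for (i) and for $j$, and use a tubular neighborhood of $f^{-1}(r)$ for (iii).

In general, cover $X$ by chart domains. Each finite intersection $U$ of them is diffeomorphic to an open subset of Euclidean space. Each claim says that a certain map of complexes, natural under open inclusions, is a quasi-isomorphism; for the Mayer--Vietoris sequence, the source is the cone of the map from chains in $\{f=r\}$ to the sum of the chains in the two halves. All complexes involved are quasi-isomorphic to the total \v Cech complexes formed by their values on the sets $U$. For singular chains and cochains this is the theorem on small simplices, and for $T$ it holds because flasque sheaves have no higher \v Cech cohomology. The claims for $X$ follow from those for the sets $U$.
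\end{proof}

Let $\xi$ be a background with curvature $\phi$. Since $j$ is a quasi-isomorphism, there are $h\in S^k(M)$ and $c\in T^{k-1}(M)$ such that
\begin{equation}\label{eq-hol}
dh=\textstyle\int\phi,\qquad \iota\xi=jh+dc,
\end{equation}
and $h$ is unique up to a coboundary. Its restriction to $k$-cycles is the \emph{holonomy} $\hol_\xi$.

Give $\bigoplus_{p\geq 0}C(G_p)$ the differential $D=\delta+(-1)^p\partial$, and call its cycles \emph{absolute}. The cycles of its quotient by the column $p=0$ are the relative cycles of Subsection \ref{ss-periods}. We denote the homology of this quotient by $H_*(G_\bullet,M)$. If $z$ is a relative $(k+1)$-cycle, then $\delta z_1$ is a cycle in $M$, because $\partial z_1=\delta z_2$. So we may define
\begin{equation}\label{eq-chi}
\chi(z)=\int_{z_1}\omega-\hol_\xi(\delta z_1)\ \in S^1 .
\end{equation}

\begin{proposition}\label{prop-obstruction}
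In the situation of Definition \ref{def-preq}, $\chi$ descends to $H_{k+1}(G_\bullet,M)$, and:
\begin{enumerate}
\item[(i)] For $p\geq 1$, the equations (\ref{eq-preq}) on $G_1,\dots,G_p$ have a solution if and only if $\chi$ vanishes on the cycles of level $\le p$.
\item[(ii)] A prequantization over $\xi$ exists if and only if $\chi=0$. The isomorphism classes then form a torsor under $\Hom(H_k(G_\bullet,M),S^1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have to solve $Da=\omega-\delta\xi$ in $R_+$. The right side is a cocycle, since $\delta\omega=0$ and $d\omega=\delta\phi$. Form $S_+$ and $T_+$ in the same way as $R_+$. By Lemma \ref{lem-local}, the maps $R_+\to T_+\leftarrow S_+$ are quasi-isomorphisms in each column, hence on the total complexes. As $S^1$ is divisible, we obtain
\[ H^m(R_+)\cong H^m(S_+)\cong\Hom(H_m(G_\bullet,M),S^1). \]
By (\ref{eq-hol}), the cochain $\int\omega-\delta h$ is a cocycle of $S_+$, and
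\[ \iota(\omega-\delta\xi)=j\Big(\int\omega-\delta h\Big)+D(\delta c). \]
Thus the class of $\omega-\delta\xi$ corresponds to $\chi$. Two solutions differ by a $k$-cocycle of $R_+$, so (ii) follows. For (i), apply the same argument to the quotients formed by the columns $1,\dots,p$. The quotient of $S_+$ is dual to the complex of relative chains $z$ with $z_i=0$ for $i>p$.
\end{proof}

\subsection{The strategy}
Since $\chi$ depends only on homology classes, it remains to find representatives of low level for the classes in $H_{k+1}(G_\bullet,M)$. We will regard $G_p$ as a family of $p$-th powers of $s$-fibers, and show that its nondegenerate homology starts in degree $pn$.

\section{Homology along the fibers}\label{sec-homology}

\subsection{Submersions}
Let $f:X\to B$ be a submersion, and write $X_Z=f^{-1}(Z)$ for $Z\subset B$. Consider the ring of formal integer combinations of continuous maps $\epsilon:X\to X$ with $f\epsilon=f$. It acts on all groups $H_q(X_Z)$, compatibly with inclusions and Mayer--Vietoris sequences. Applying an idempotent of this ring preserves exactness.

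\begin{theorem}\label{th-submersion}
Let $e$ be an idempotent of this ring such that $eH_q(X_b)=0$ for all $b\in B$ and $q<N$. Then $eH_q(X)=0$ for $q<N$, and $eH_N(X)$ is generated by the images of the groups $eH_N(X_b)$.
\end{theorem}

Here $f$ need not be surjective or locally trivial, and $X$ need not be Hausdorff.

\begin{proof}
It suffices to show that, for every $q\le N$, the group $eH_q(X)$ equals its subgroup $W$ generated by the images of the $eH_q(X_b)$.

\emph{Step 1: $B=\R$.} Let $z\in eH_q(X)$ and $r\in\R$. Lemma \ref{lem-local}(iii) gives an exact sequence
\[ eH_q(X_r)\to eH_q(X_{(-\infty,r]})\oplus eH_q(X_{[r,\infty)})\to eH_q(X)\to eH_{q-1}(X_r)=0. \]
Hence $z=z^-+z^+$, where $z^-$ comes from $eH_q(X_{(-\infty,r]})$ and $z^+$ from $eH_q(X_{[r,\infty)})$. By exactness, the class $v(r)$ of $z^-$ in $eH_q(X)/W$ does not depend on the decomposition.

By the same lemma, $z^-$ and $z^+$ come from $X_{(-\infty,r)}$ and $X_{(r,\infty)}$. Chains have compact support, so they come from $X_{(-\infty,r-\varepsilon]}$ and $X_{[r+\varepsilon,\infty)}$ for some $\varepsilon>0$; applying $e$, we may take the preimages in the image of $e$. The same decomposition can therefore be used for all parameters near $r$. So $v$ is locally constant, hence constant. For $r$ very negative we may take $z^-=0$, and for $r$ very positive we may take $z^-=z$. Thus $z\in W$.

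\emph{Step 2: $B$ is open in $\R^d$.} Empty fibers are allowed, so we may assume $B=\R^d$. We use induction on $d$, the case $d=0$ being trivial. For each $r$, the preimage of $\R^{d-1}\times\{r\}$ is a manifold with a submersion to $\R^{d-1}$, and the theorem holds for it by induction. Its conclusion is the hypothesis needed to apply Step 1 to the last component of $f$. The two generation statements together give the claim.

\emph{Step 3: any $B$.} A homology class is supported over finitely many chart domains, so we may assume $B=U_1\cup\dots\cup U_m$ with each $U_i$ a chart domain. Let $U=U_1\cup\dots\cup U_{m-1}$. Step 2 applies to $U_m$ and to $U\cap U_m$, and gives the exact sequence
\[ eH_q(X_U)\oplus eH_q(X_{U_m})\to eH_q(X)\to eH_{q-1}(X_{U\cap U_m})=0. \]
Induction on $m$ completes the proof.
\end{proof}

\subsection{The case of the nerve}
In this subsection we assume that $\tilde H_q(s^{-1}(x))=0$ for all $x\in M$ and $q<n$. For fixed $q$, the groups $H_q(G_p)$ form a simplicial abelian group. Its normalized complex is
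\[ N_{p,q}=\bigcap_{i<p}\ker\big(d_i:H_q(G_p)\to H_q(G_{p-1})\big). \]

\begin{lemma}\label{lem-normalized}
For $p\ge1$ and $q<pn$ we have $N_{p,q}=0$. The group $N_{1,n}$ is generated by classes of cycles contained in $s$-fibers.
\end{lemma}

\begin{proof}
Consider the submersions $f_p:G_p\to M$, $(g_1,\dots,g_p)\mapsto s(g_p)$, with $f_0$ the identity. The degeneracies and the faces $d_i$ with $i<p$ commute with these maps. Put
\[ e=(1-\sigma_{p-1}d_{p-1})\cdots(1-\sigma_1d_1)(1-\sigma_0d_0). \]
The simplicial identities give $d_ie=0$ for $i<p$, as identities between formal combinations of maps. Also, $1-e$ is a combination of composites in which the first map applied is some $d_i$ with $i<p$. Hence $e$ is an idempotent. Both on $H_q(G_p)$ and on the homology of a fiber of $f_p$, its image is $\bigcap_{i<p}\ker d_i$.

Let $F=s^{-1}(x)$. The partial products $h_i=g_i\cdots g_p$ identify $f_p^{-1}(x)$ with $F^p$, and in these coordinates $d_{i-1}$ omits $h_i$, for $1\le i\le p$. Use the base point $u(x)$ to write $C(F)\simeq\Z\oplus\tilde C$, where $\tilde C$ is a free complex computing $\tilde H_*(F)$. By the Eilenberg--Zilber theorem,
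\[ H_q(F^p)=\bigoplus_{I\subset\{1,\dots,p\}}H_q(\tilde C^{\otimes I}). \]
Omitting the $i$-th factor kills the summands with $i\in I$ and is injective on the sum of the others. Therefore $eH_q(F^p)=H_q(\tilde C^{\otimes p})$, which vanishes for $q<pn$ by the K\"unneth formula. Now apply Theorem \ref{th-submersion} with $N=pn$.
\end{proof}

\begin{theorem}\label{th-nerve}
Under the same assumption on the $s$-fibers:
\begin{enumerate}
\item[(i)] $H_m(G_\bullet,M)=0$ for $m\le n$.
\item[(ii)] Every class in $H_{k+1}(G_\bullet,M)$ has a representative of level $\le\ell(k,n)$.
\item[(iii)] $H_m(G_\bullet,M)\cong H_{m-1}(G)/u_*H_{m-1}(M)$ for $1\le m\le2n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Filter the relative complex by columns. The spectral sequence has $E^1_{p,q}=H_q(G_p)$ for $p\ge1$, with differential $\delta$. For $p\geq 1$, the $p$-th step of the resulting filtration of $H_m(G_\bullet,M)$ consists of the classes with a representative of level $\le p$.

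The complex of a simplicial abelian group is the direct sum of its normalized subcomplex and an acyclic subcomplex which vanishes in degree zero \cite[Section 8.3]{We}. Hence $E^2_{p,q}$ is a subquotient of $N_{p,q}$ for all $p\geq 1$, and $E^2_{1,q}=N_{1,q}/\delta N_{2,q}$. By Lemma \ref{lem-normalized},
\begin{equation}\label{eq-vanishing}
E^2_{p,m-p}=0\quad\text{whenever}\quad m<p(n+1).
\end{equation}
This proves (i), and it proves (ii) for $k\ne n$. If $k=n$, it shows that $H_{n+1}(G_\bullet,M)$ is a quotient of $N_{1,n}$, which is generated by cycles in $s$-fibers.

Let $1\le m\le2n$. By (\ref{eq-vanishing}), only $p=1$ contributes in total degree $m$, and the terms with $p\geq 2$ vanish in total degree $m+1$. Moreover $N_{2,m-1}=0$. So $H_m(G_\bullet,M)\cong N_{1,m-1}=\ker s_*$, and $u_*H_{m-1}(M)$ is a complement of $\ker s_*$ in $H_{m-1}(G)$.
\end{proof}

\section{Constructing multiplicative forms}\label{sec-models}

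Let $\pi:M\to B$ be a surjective submersion of Hausdorff, second countable manifolds. Then $G=M\times_BM$ is a proper Hausdorff groupoid, in which $(x,x')$ has target $x$ and source $x'$. Its $s$-fibers are the fibers of $\pi$. If $\beta\in\Omega^k(M)$ and $d\beta=\pi^*\nu$ for a form $\nu$ on $B$, then $\omega=\delta\beta$ is closed and multiplicative, and
\begin{equation}\label{eq-model}
\int_{z_1}\omega=\int_{\delta z_1}\beta
\end{equation}
for every relative $(k+1)$-cycle $z$.

\subsection{A submersion onto the sphere}\label{ss-sphere}
For $m\ge1$, write $S^m=\R^m\cup\{\infty\}$, and put
\[ Y_m=\{(b,y)\in S^m\times\R^m:\ b\ne y\},\qquad \pi_m(b,y)=b . \]
The map $\pi_m$ is a surjective submersion. Its fiber over $\infty$ is $\R^m$, and the other fibers are complements of a point in $\R^m$. So all fibers are $(m-2)$-connected. On the other hand, $Y_m$ is diffeomorphic to $\R^{2m}$, with coordinates $y$ and $w=(b-y)/|b-y|^2$, where $w=0$ for $b=\infty$.

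\begin{lemma}\label{lem-disc}
The groupoid $Y_m\times_{S^m}Y_m$ has an absolute $m$-cycle $\zeta=(\zeta_0,\zeta_1)$ such that $\zeta_1$ lies in an $s$-fiber and $(\pi_m)_*\zeta_0$ represents $\pm[S^m]$.
\end{lemma}

\begin{proof}
On the disc $\Delta=\{w=-y,\ |y|\le1\}$ we have $b=y-y/|y|^2$. Thus $\pi_m$ maps the interior of $\Delta$ diffeomorphically onto $S^m\setminus\{0\}$, and the boundary to $0$. Regard $\Delta$ as a chain, and fix $x_0\in\pi_m^{-1}(0)$. Let $\Delta'$ be the image of $\Delta$ under the constant map to $x_0$. Take $\zeta_0=\Delta-\Delta'$, and let $\zeta_1$ be the image of $\partial\Delta$ under $x\mapsto(x,x_0)$. Then $\partial\zeta_1=0$ and $\delta\zeta_1=\partial\Delta'-\partial\Delta=-\partial\zeta_0$.
\end{proof}

\subsection{A jump at any given level}

\begin{proposition}\label{prop-models}
Let $k\geq 1$, $0\le n\le k$ and $0\le p\le\ell(k,n)$. There is a groupoid $G^{(p)}=M\times_BM$ with $(n-1)$-connected $s$-fibers, and a closed multiplicative $k$-form $\omega^{(p)}$ on it, such that $\Pi_i(\omega^{(p)})=0$ for $i<p$ and $\Pi_i(\omega^{(p)})=\Z$ for $i\ge p$.
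\end{proposition}

\begin{proof}
\emph{The case $p=0$.} Let $M=S^k$, let $B$ be a point, and let $\beta$ be a volume form of total volume one. All periods (\ref{eq-model}) are integers, since $\delta z_1$ is a cycle. An $s$-fiber has period $\pm1$.

\emph{The case $p=1$.} Here $k>n$. Let $M=S^1\times S^{k-1}$ and $B=S^1$, and let $\beta=d\vartheta\wedge v$, where $\vartheta$ is the coordinate of $\R/\Z$ and $v$ is a top-degree form on $S^{k-1}$ with integral one. (For $k=1$, take for $v$ the function with values $0$ and $1$.) Again all periods are integers. The $s$-fibers are $(k-1)$-spheres, so $\Pi_0=0$. The cycle $(\vartheta,y)\mapsto((\vartheta,y_0),(\vartheta,y))$ in $G$ has period $\pm1$.

\emph{The case $p\ge2$.} As $p(n+1)\le k+1$, we can write $k+1=m_1+\dots+m_p$ with all $m_i\ge n+1$. Let
\[ \pi=\pi_{m_1}\times\dots\times\pi_{m_p}:\quad M=\prod_i Y_{m_i}\longrightarrow B=\prod_i S^{m_i}. \]
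The fibers are $(n-1)$-connected, and $M$ is contractible. Let $\nu_i$ be the pull-back to $B$ of a volume form of $S^{m_i}$ of total volume one, and let $\nu=\nu_1\wedge\dots\wedge\nu_p$. Choose $\beta$ with $d\beta=\pi^*\nu$, and let $\omega^{(p)}=\delta\beta$.

Since $H_k(M)=0$, every relative $(k+1)$-cycle $z$ extends to an absolute one, by a chain $z_0$ with $\partial z_0=-\delta z_1$. Then $\pi_*z_0$ is a cycle, because $\pi s=\pi t$. By (\ref{eq-model}),
\begin{equation}\label{eq-degree}
\int_{z_1}\omega^{(p)}=-\int_{z_0}\pi^*\nu=-\int_{\pi_*z_0}\nu\ \in\Z .
\end{equation}

We show that $\Pi_{p-1}=0$. The de Rham complex $\bigoplus_j\Omega(G_j)$ of the nerve is a differential graded algebra under the cup product \cite{Du}. This product adds column degrees, and it is the wedge product on the column $j=0$. Write $\pi^*\nu_i=d\beta_i$. The cocycle $\pi^*\nu_i$ is cohomologous to $\pi^*\nu_i-D\beta_i=-\delta\beta_i$, which lies in the column $j=1$. Hence $\pi^*\nu$ is cohomologous to a cocycle in the column $j=p$. Such a cocycle pairs to zero with every absolute cycle having $z_p=0$, so (\ref{eq-degree}) vanishes on cycles of level $\le p-1$.

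Finally, $G^{(p)}$ is the product of the groupoids $Y_{m_i}\times_{S^{m_i}}Y_{m_i}$. The Eilenberg--Zilber shuffle map, taken in both simplicial directions, is a chain map from the tensor product of their absolute complexes to that of $G^{(p)}$. It adds column degrees, and it is the usual cross product on the column $j=0$. Applied to the $p$ cycles of Lemma \ref{lem-disc}, it gives an absolute cycle $z$ with $z_j=0$ for $j>p$ and $[\pi_*z_0]=\pm[B]$. By (\ref{eq-degree}), $\Pi_p=\Z$.
\end{proof}

\subsection{Prescribing all the periods}

\begin{proof}[Proof of Theorem \ref{th-converse}]
Groupoid morphisms preserve cycles of level $\le i$. Hence $\Pi_i(\Phi^*\omega)\subset\Pi_i(\omega)$ for every morphism $\Phi$. Consider a product of groupoids with the sum of the pulled-back forms. Using the projections, and the inclusions of the factors at fixed units, we see that its group $\Pi_i$ is the sum of those of the factors. The same holds for disjoint unions.

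For each $p\le\ell$, take the disjoint union of copies of $G^{(p)}$ indexed by $\lambda\in\Lambda_p$, with the form $\lambda\,\omega^{(p)}$ on the copy indexed by $\lambda$. Its group $\Pi_i$ is $0$ for $i<p$ and $\Lambda_p$ for $i\ge p$. The product $(G,\omega)$ of these $\ell+1$ groupoids is proper, has $(n-1)$-connected $s$-fibers, and satisfies $\Pi_i(\omega)=\Lambda_0+\dots+\Lambda_i=\Lambda_i$ for $i\le\ell$.

Let $k=2$. We pass to the cotangent groupoid $T^*G$ over the dual of the Lie algebroid \cite{CDW}. Its Liouville form $\tau$ is multiplicative. The projection $\rho:T^*G\to G$ and the zero section are groupoid morphisms, and the $s$-fibers of $T^*G$ are affine bundles over those of $G$. The form
\[ \omega'=d\tau+\rho^*\omega \]
is multiplicative and symplectic (compare \cite{NQ}). For a relative 3-cycle $z$ of $T^*G$,
\[ \int_{z_1}d\tau=\int_{\delta z_2}\tau=\int_{z_2}\delta\tau=0 . \]
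Hence $\Pi_i(\omega')=\Pi_i(\rho^*\omega)=\Pi_i(\omega)$ for all $i$.
\end{proof}

If $k\ge2$ and the groups $\Lambda_p$ are finitely generated, one can replace the disjoint unions by products over generators, and the base is then connected.

\section{Prequantization of groupoids}\label{sec-main}

In this section $G$ is an arbitrary Lie groupoid, $k\geq 1$, the form $\phi\in\Omega^{k+1}(M)$ is closed, and $\omega\in\Omega^k(G)$ is multiplicative with $d\omega=s^*\phi-t^*\phi$. We fix $n\ge0$ such that the reduced homology of every $s$-fiber vanishes in degrees below $n$, and we put $\ell=\ell(k,n)$.

\begin{theorem}\label{main}
Let $\xi$ be a background with curvature $\phi$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(G,\omega)$ is prequantizable over $\xi$.
\item[(ii)] For every relative $(k+1)$-cycle $z$ of level $\le\ell$,
\[ \int_{z_1}\omega\equiv\hol_\xi(s_*z_1-t_*z_1)\pmod{\Z}. \]
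\end{enumerate}
In this case the isomorphism classes of prequantizations over $\xi$ form a torsor under $\Hom(H_k(G_\bullet,M),S^1)$. This group is trivial if $k\le n$, and it is isomorphic to $\Hom\big(H_{k-1}(G)/u_*H_{k-1}(M),S^1\big)$ if $k\le2n$.
\end{theorem}

One may also prescribe only the curvature of the background.

\begin{corollary}\label{cor-absolute}
The pair $(G,\omega)$ is prequantizable over some background with curvature $\phi$ if and only if
\[ \int_{z_0}\phi+\int_{z_1}\omega\in\Z \]
for every absolute $(k+1)$-cycle whose relative part $(z_1,z_2,\dots)$ has level $\le\ell$.
\end{corollary}

For 2-forms on $s$-simply connected groupoids this takes the following form.

\begin{corollary}\label{cor-twisted}
Let $k=2$, and assume that the $s$-fibers are connected and simply connected. Then $(G,\omega)$ is prequantizable over some gerbe with curvature $\phi$ if and only if
\[ \int_C\phi+\sum_i\int_{\gamma_i}\omega\in\Z \]
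whenever $\gamma_1,\dots,\gamma_r$ $(r\ge0)$ are 2-spheres in $s$-fibers and $C$ is a 3-chain in $M$ with $\partial C=\sum_it_*\gamma_i$. Over a given gerbe there is at most one prequantization, up to isomorphism.
\end{corollary}

\begin{proof}[Proof of Theorems \ref{main} and \ref{th-intro}]
By Proposition \ref{prop-obstruction}, condition (i) of Theorem \ref{main} holds if and only if the homomorphism $\chi$ of (\ref{eq-chi}) vanishes on $H_{k+1}(G_\bullet,M)$. By Theorem \ref{th-nerve}(ii), this is equivalent to condition (ii). The classification follows from Proposition \ref{prop-obstruction} and parts (i) and (iii) of Theorem \ref{th-nerve}.

Now let $\omega$ be closed and $\xi=0$. On a relative boundary $z=Dw$ we have
\[ \int_{z_1}\omega=\int_{w_2}\delta\omega-\int_{w_1}d\omega=0 . \]
So the real period depends only on the class of $z$. Theorem \ref{th-nerve} gives $\Pi(\omega)=\Pi_\ell(\omega)$, and $\Pi(\omega)=0$ if $k<n$. Condition (ii) reads $\Pi_\ell(\omega)\subset\Z$. Finally, $\ell=0$ for $k\le n$, and $\ell\le1$ for $k\le2n$. This proves Theorem \ref{th-intro}.
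\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-absolute}]
We are asking whether $\phi+\omega$ is exact in the full complex $\bigoplus_{p\geq 0}R(G_p)$. By Lemma \ref{lem-local} and the divisibility of $S^1$, this holds if and only if its integrals over all absolute $(k+1)$-cycles are integers. Given such a cycle $z$, Theorem \ref{th-nerve}(ii) provides a chain $w$ in the columns $p\ge1$ such that the relative part of $z-Dw$ has level $\le\ell$. The cycles $z$ and $z-Dw$ give the same integral.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-twisted}]
Here $n=2$ and $\ell=0$. By the Hurewicz theorem, a 2-cycle in an $s$-fiber is homologous within that fiber to a smooth sphere. So in Corollary \ref{cor-absolute} we may take $z_1=\sum\gamma_i$, with $\partial z_0=\sum(t_*\gamma_i-s_*\gamma_i)$. Each $s_*\gamma_i$ bounds a chain supported at a point, on which $\phi$ integrates to zero, so these terms can be dropped. Uniqueness is part of Theorem \ref{main}.
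\end{proof}

\begin{remark}\rm
Let $G$ be $s$-simply connected and let $\omega$ be a closed multiplicative 2-form. Theorem \ref{th-intro} gives $\Pi_0(\omega)=\Pi_1(\omega)=\Pi(\omega)$. Therefore the equivalence between prequantizability and integrality of $\omega$ on $G$, stated in \cite[Corollary 5.2]{Cr} for Hausdorff groupoids, holds without that assumption.

That corollary also lists as an equivalent condition that all $s$-fibers have the same period group $r\Z$, for an integer $r$. This condition is in fact stronger. Take $G=Y_3\times_{S^3}Y_3$ and $\omega=\delta\beta$, where $d\beta$ is the pull-back of a volume form of $S^3$ of total volume one. This groupoid is Hausdorff and $s$-simply connected, and the computation (\ref{eq-degree}) shows that it is prequantizable. The $s$-fibers over $0\in S^3$ have period group $\Z$ by Lemma \ref{lem-disc}, while those over $\infty$ are contractible.
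\end{remark}

\end{document}
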